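\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,stmaryrd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}{\noindent\textsc{Proof}\ }{$\;\;\Box$\par\medskip}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\real}[1]{\lVert #1 \rVert}
\newcommand{\ty}[1]{\langle #1 \rangle}
\newcommand{\Fc}{\mathrm{Fc}}
\newcommand{\eqc}{=_{\mathrm{c}}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ports}{\mathsf{ports}}
\newcommand{\fr}{\mathtt{r}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\title{A Fully Complete Game Semantics\\ in which Every Type is Generic}
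\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A type $T$ is generic if polymorphic programs which agree at $T$ must be
equal. Longo, Milsted and Soloviev showed that every type is generic in
$\Fc$, the extension of System F by their axiom (C). Abramsky and Jagadeesan
gave a game model with many generic types which is fully complete for ML
types, and Laird gave one in which all types are generic.

We construct a game model in which every type is generic, which is fully
complete at every type, and whose equational theory is exactly $\Fc$. No
model with a generic type can have a smaller theory. There are two main
ingredients:
\begin{itemize}
\item An arena built from a free group, on which a quantifier acts by a
permutation. The permutation depends only on the ``skeleton'' of the
quantified type, the part which substitution cannot change.
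\item A generalization argument, showing that skeletons are exactly the type
information to which $\Fc$ is sensitive.
\end{itemize}
As consequences we obtain the decidability of $\Fc$, and a short semantic
proof of the theorem of Longo, Milsted and Soloviev.
\end{abstract}

\section{Introduction}

Reynolds summed up the purpose of types in one line \cite{Rey83}:
\begin{quotation}
Type structure is a syntactic discipline for enforcing levels of abstraction.
\end{quotation}
For a polymorphic program, the abstraction to be enforced is ignorance of the
type at which it is used. A function which reverses lists moves their entries
around without opening them. One therefore expects its behaviour on lists of
a single type to determine it completely.

Longo, Milsted and Soloviev \cite{LMS93} turned this expectation into the
\emph{Genericity Rule} for System F:
\[ \frac{t\{T\} = u\{T\} : A[T/X]}{t = u : \forall X.\,A}. \]
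Their Genericity Theorem says that the rule is admissible, for every $T$, in
the theory $\Fc$ which adds to $\beta\eta$-equality the scheme
\[ (C) \qquad t\{B\} = t\{B'\} : A \qquad (t : \forall X.\,A, \;\; X \notin \FV(A)). \]
Longo \cite{Lon95} asked for models with \emph{generic types}, that is, types
$T$ at which the rule is valid.

Game semantics has supplied such models. It has also supplied \emph{fully
complete} ones, in which every morphism denotes a term.
\begin{itemize}
\item In the model of Abramsky and Jagadeesan \cite{AJ05}, every System F type
with a play of length three is generic. This condition excludes, for example,
$\forall X.\,X$. Finite strategies are shown to be definable at ML types, in a
syntax with a constant for divergence.
\item Laird \cite{Lai13} gives an interpretation in which all types are
generic. His definability theorem is for an extension of System F with
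mutable variables.
\item The model of Hughes \cite{Hug97} is fully complete at all types. Its
theory is $\beta\eta$-equality, so it refutes (C), and with it the Genericity
Rule.
\end{itemize}
A complete semantic account of genericity should validate the rule everywhere,
contain only the programs of System F, and identify programs only when
genericity forces it to. We show that these demands can be met together.

\begin{theorem}\label{main}
There is a categorical model $\GG$ of System F, whose morphisms are innocent
strategies, with the following properties.
\begin{enumerate}
\item \emph{Genericity.} Every type of $\GG$ is generic.
\item \emph{Full Completeness.} For every context $\Gamma$ and type $A$, every
morphism from $\Gamma$ to $A$ denotes a System F term $\Gamma \vdash t : A$.
\item \emph{Equational Completeness.} Terms $\Gamma \vdash t,u : A$ have the
same denotation if and only if they are equal in $\Fc$.
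\end{enumerate}
\end{theorem}

Thus $\GG$ is a presentation by games of the term model of $\Fc$. Its morphisms
are defined without reference to terms, they compose by interaction, and no
quotient is taken. The theorem comes with the following complements.
\begin{itemize}
\item Equality in $\Fc$ is decidable. Moreover, we do not use the Genericity
Theorem, so (1) and (3) give a new proof of it.
\item Every model with a closed generic type validates $\Fc$. Hence the theory
of $\GG$ is the smallest possible.
\item The quantifiers of $\GG$ range over types but not over contexts, so the
terminal object is not an instance, as it is in \cite{AJ05}. We show that each
of (1) and (3) forces its exclusion.
\item Well-pointedness cannot be added to the theorem, but it can be had in
place of (2).
\end{itemize}

\section{Background}

\subsection{System F and the Theory $\Fc$}
Types and terms are given by
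\[ A ::= X \mid A \to B \mid \forall X.\,A, \qquad
   t ::= x \mid \lambda x{:}A.\,t \mid tu \mid \Lambda X.\,t \mid t\{B\}, \]
with the usual typing rules \cite{GLT89}. We identify expressions up to renaming
of bound variables, and all substitution avoids capture. The letter $\theta$
stands for a substitution of types for type variables, and
$\bot = \forall X.\,X$.

Equality in $\Fc$, written $\eqc$, is the least congruence on typed terms in
context which contains (C) and
\[ \begin{array}{ll}
(\lambda x{:}A.\,t)u = t[u/x], \qquad & \lambda x{:}A.\,tx = t \quad (x \notin \FV(t)), \\
(\Lambda X.\,t)\{B\} = t[B/X], \qquad & \Lambda X.\,t\{X\} = t \quad (X \notin \FV(t)).
\end{array} \]
It is preserved by type substitution. A term is \emph{neutral} if it is a
variable applied to a sequence of terms and types. We use Girard's theorem that
$\beta$-reduction of typed terms terminates \cite{GLT89}.

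\begin{lemma}[Hidden Variable Lemma]\label{hidden}
If $\Gamma \vdash t : A$ and $Z$ is free in neither $\Gamma$ nor $A$, then
$t \eqc t[B/Z]$ for every $B$.
\end{lemma}
\begin{proof}
$t \eqc (\Lambda Z.\,t)\{Z\} \eqc (\Lambda Z.\,t)\{B\} \eqc t[B/Z]$.
\end{proof}

\subsection{Models}
A \emph{model} is an indexed category $\CC$ over a base whose objects are the
finite powers $n$ of an object $1$. The fibres $\CC(n)$ are cartesian closed, and
reindexing preserves this structure. Each weakening functor
$\CC(n) \to \CC(n+1)$ has a right adjoint $\Pi_n$, subject to the
Beck--Chevalley condition.

The base morphisms $n \to 1$ are the \emph{types} of the model. They are objects
of $\CC(n)$, are reindexed by composition, and are closed under exponentials and
$\Pi_n$. Every object of $\CC(n)$ is a finite product of types. The
hyperdoctrines of Seely \cite{See87}, used in \cite{AJ05}, are the special case
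in which every object is a type.

Given types $A$ of $\CC(n+1)$ and $T$ of $\CC(n)$, a morphism
$\sigma : \Gamma \to \Pi_n A$ has an instance $\sigma\{T\}$, obtained by
transposing it and reindexing along $T$. We call $T$ \emph{generic} if
$\sigma\{T\} = \tau\{T\}$ always implies $\sigma = \tau$. For closed $T$ we ask
this in every fibre.

The \emph{theory} of a model is the set of equations between terms which it
validates. The model is \emph{trivial} if it identifies the two Booleans of type
$\forall X.\,X \to X \to X$. It is \emph{well-pointed} if morphisms of $\CC(0)$
are determined by their action on global elements.

\subsection{Innocent Strategies}
We use the games of Hyland and Ong \cite{HO00} without answer moves, as in
\cite{KNO02}. An \emph{arena} is a countable forest of moves. The roots belong to
Opponent, and ownership alternates along edges. We write $o$ for the arena with
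one move. Only two standard facts will be needed.
\begin{description}
\item[(G1)] Arenas and innocent strategies form a cartesian closed category.
Countable products are given by disjoint union, and $A \Rightarrow o$ is the tree
obtained by adding a new root to $A$.
\end{description}
For a countable set $I$, let $U$ be the tree of finite sequences over $I$. By
(G1) we may identify $U$ with $U^I \Rightarrow o$.

A \emph{strategy over} a countable set $V$ of variables is a morphism
$U^V \to U$. We write morphisms in the internal $\lambda$-calculus of the
category, so that variables are projections and composition is substitution.
Since $U$ has a point, enlarging $V$ is injective on strategies, and we do so
silently. The second fact is the decomposition of an innocent strategy by its
first response.
\begin{description}
\item[(G2)] A morphism $U^V \to o$ which responds to the opening move has the
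form $y((\sigma_i)_{i \in I})$ for exactly one $y \in V$ and exactly one family
of strategies $\sigma_i$ over $V$.
\end{description}
Here $y$ is the component in which Player responds, and $\sigma_i$ describes the
views in which Opponent continues with the move $i$. In particular, distinct
variables are distinct strategies.

\section{Skeletons and Substitution}

This section presents types as first-order terms. The device comes from work on
type inference by Odersky and L\"aufer \cite{OL96}; see also Jones \cite{Jon97}.

\subsection{The Skeleton of a Quantified Type}
Let $A$ be a type beginning with $\forall$. An occurrence of a proper subtype of
$A$ is \emph{detachable} if none of its variables is bound by a quantifier of $A$
outside that occurrence. The maximal detachable occurrences $C_1,\ldots,C_n$,
read from left to right, are the \emph{parameters} of $A$. Replacing them by
fixed variables $X_1,\ldots,X_n$ gives the \emph{skeleton} $\sk(A)$, of arity
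$n$. Every free occurrence of a variable lies in a parameter, so the free
variables of $\sk(A)$ are exactly $X_1,\ldots,X_n$.

For a skeleton $K = \forall X.\,D$ we write
\[ K\ty{\vec C} = K[\vec C/\vec X], \qquad K\ty{\vec C;B} = D[\vec C/\vec X, B/X]. \]
Thus $K\ty{\vec C;B}$ is the instance of $K\ty{\vec C}$ at $B$.

\paragraph{Examples}
The types $\bot$ and $\forall X.\,X \to X$ are their own skeletons. If
$X \notin \FV(C)$, then $\forall X.\,C$ has skeleton $\forall X.\,X_1$, and
$\forall X.\,(C \to X) \to X$ has skeleton $\forall X.\,(X_1 \to X) \to X$.

\begin{lemma}[Skeleton Lemma]\label{skel}\hfill
\begin{enumerate}
\item If $A$ has skeleton $K$ and parameters $\vec C$, then $A\theta$ has
skeleton $K$ and parameters $\vec C\theta$.
\item The types form the free algebra on the type variables for the signature
consisting of $\to$ and the skeletons. Substitutions are homomorphisms.
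\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitution avoids capture, so it does not affect whether the occurrence at
a given position of $A$ is detachable. Every new position lies below a free
variable of $A$, which is already detachable. Hence the maximal detachable
occurrences in $A$ and $A\theta$ are at the same positions, and nothing outside
them changes.

(2) Let $K = \sk(A)$. Since $A$ is a substitution instance of $K$, the argument
just given shows that $K$ has skeleton $K$ and parameters $\vec X$. By (1),
$K\ty{\vec C}$ has skeleton $K$ and parameters $\vec C$, for every $\vec C$. So
each type has exactly one of the forms $X$, $A \to B$, $K\ty{\vec C}$, with
uniquely determined and smaller constituents. Finally,
$K\ty{\vec C}\theta = K\ty{\vec C\theta}$.
\end{proof}

\subsection{Marked Erasure}
\emph{Marked terms} are untyped terms with two unary operators for each skeleton:
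\[ M ::= x \mid \lambda x.\,M \mid MN \mid \inn_K M \mid \out_K M . \]
The \emph{erasure} $|t|$ of a typed term in context is defined by
\[ |x| = x, \qquad |\lambda x{:}A.\,t| = \lambda x.\,|t|, \qquad |tu| = |t|\,|u|, \]
\[ \begin{array}{ll}
|\Lambda X.\,t| = \inn_K |t| \quad & \mbox{if the type of $\Lambda X.\,t$ has skeleton $K$,} \\
|t\{B\}| = \out_K |t| \quad & \mbox{if the type of $t$ has skeleton $K$.}
\end{array} \]
The instance $B$ leaves no trace.

\begin{proposition}\label{erase}
$|t\theta| = |t|$ and $|t[u/x]| = |t|[\,|u|/x]$.
\end{proposition}
\begin{proof}
Passing from $\Gamma \vdash t : A$ to $\Gamma\theta \vdash t\theta : A\theta$
applies $\theta$ to the type of each subterm, which preserves skeletons by
Lemma~\ref{skel}(1). Substituting a term does not change the types of subterms.
\end{proof}

\section{Constructing a Universal Arena}

Think of $U^I$ as a space of stacks, with one slot for each $i \in I$.
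Application should push an argument on the stack, and $\out_K$ will permute the
slots. We choose $I$ so that these operations satisfy no accidental equations.

\subsection{Slots}
Let $\Sigma$ consist of all skeletons and one further letter $\fr$. Let $I$ be
the set of elements of the free group on $\Sigma$ whose reduced word does not end
in $\fr^{-1}$. From now on, $U$ is the tree over this $I$.

We use $a,b,c$ for \emph{positive words}, that is, elements of
$\Sigma^* \subseteq I$, and $\varepsilon$ for the empty word. A \emph{port} of
$a$ is a word $p$ such that $p\fr$ is a prefix of $a$. Ports are ordered by
length.

\begin{lemma}\label{slots}
For each positive word $a$, the set $I$ is the disjoint union of $\ports(a)$ and
$aI$.
\end{lemma}
\begin{proof}
Multiply a non-empty reduced word on the left by a letter or its inverse. The
result is either empty or has the same last letter. Hence the only such
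multiplication which leads out of $I$ is that of $\varepsilon$ by $\fr^{-1}$. It
follows that $KI = I$ and $\fr I = I \setminus \{\varepsilon\}$. So $aKI = aI$
and $a\fr I = aI \setminus \{a\}$, and we conclude by induction on $a$.
\end{proof}

If $a$ has ports $p_1,\ldots,p_k$, we obtain an isomorphism
\[ U^k \times U^I \longrightarrow U^I, \qquad (\vec x,\rho) \longmapsto a[\vec x \mid \rho], \]
where the stack $a[\vec x \mid \rho]$ holds $x_j$ in slot $p_j$ and $\rho_i$ in
slot $ai$. Comparing slots gives
\begin{equation}\label{concat}
(ab)[\vec x,\vec y \mid \rho] = a[\vec x \mid b[\vec y \mid \rho]].
\end{equation}

\subsection{Operations on Strategies}
We define abstraction and application along a positive word by
\[ (\lambda_a \vec x.\,\sigma)(a[\vec x \mid \rho]) = \sigma(\rho), \qquad
   (\sigma \cdot_a \vec\tau)(\rho) = \sigma(a[\vec\tau \mid \rho]). \]
These operations commute with substitution for the remaining variables. Since
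$a[- \mid -]$ is an isomorphism,
\begin{equation}\label{betaeta}
(\lambda_a \vec x.\,\sigma) \cdot_a \vec\tau = \sigma[\vec\tau/\vec x], \qquad
\lambda_a \vec x.\,(\sigma \cdot_a \vec x) = \sigma \quad (\vec x \mbox{ fresh}).
\end{equation}
For $a = \fr$ we write the operations as $\lambda x.\,\sigma$ and $\sigma\tau$.
For $a = K$, which has no ports, we write $\inn_K\sigma$ and $\out_K\sigma$. By
(\ref{betaeta}) the laws $\beta$ and $\eta$ hold, and $\inn_K$ and $\out_K$ are
mutually inverse. By (\ref{concat}), the operations for a longer word are the
composites of those for its letters.

Each marked term $M$ now denotes a strategy $\sem{M}$ over its free variables.
For a typed term we put $\sem{t} = \sem{\,|t|\,}$.

\paragraph{Example}
Let $K = \forall X.\,X \to X$. The strategy $\sem{\Lambda X.\,\lambda x{:}X.\,x}$
sends a stack $z$ to $z_K((z_{K\fr i})_{i \in I})$. Player answers the opening
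move in slot $K$. If Opponent continues with $i$, Player moves to slot $K\fr i$
and plays copy-cat from there on.

\begin{proposition}[Soundness]\label{sound}
If $t \eqc u$, then $\sem{t} = \sem{u}$.
\end{proposition}
\begin{proof}
The interpretation is compositional, so it suffices to check the axioms. Those
for $\lambda$ follow from (\ref{betaeta}) and Proposition~\ref{erase}. For
$\Lambda$ we have
\[ \sem{(\Lambda X.\,t)\{B\}} = \out_K\inn_K\sem{t} = \sem{t} = \sem{t[B/X]}, \qquad
   \sem{\Lambda X.\,t\{X\}} = \inn_K\out_K\sem{t} = \sem{t}. \]
The two sides of (C) have the same erasure.
\end{proof}

\section{Universes}

We next say when a strategy has a given type. Fix a countably infinite supply of
variables, and let $\DD$ be the set of all strategies over finitely many of them.
Following \cite{AJ05}, we first quantify relative to a given range, and then ask
that the range be closed.

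Let $\TT$ be a non-empty family of subsets of $\DD$, and let $\xi$ assign subsets
of $\DD$ to the type variables. Define
\[ \begin{array}{rcl}
\real{X}\xi & = & \xi(X) \\
\real{A \to B}\xi & = & \{ \sigma \mid \sigma\tau \in \real{B}\xi
   \mbox{ for all } \tau \in \real{A}\xi \} \\
\real{\forall X.\,A}\xi & = & \{ \sigma \mid \out_K\sigma \in \real{A}\xi[X \mapsto S]
   \mbox{ for all } S \in \TT \},
\end{array} \]
where $K = \sk(\forall X.\,A)$. Induction on $A$, using Lemma~\ref{skel}(1) in the
quantifier case, gives
\begin{equation}\label{subst}
\real{A\theta}\xi = \real{A}\xi', \qquad \mbox{where } \xi'(X) = \real{X\theta}\xi .
\end{equation}
We call $\TT$ a \emph{universe} if $\real{A}\xi \in \TT$ for all $A$ and all $\xi$
with values in $\TT$. The power set of $\DD$ is an example.

Let $\Gamma = x_1{:}A_1,\ldots,x_m{:}A_m$. A strategy $\sigma$ over $\vec x$ is
\emph{valid}, written $\Gamma \models \sigma : A$, if for every universe $\TT$ and
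every $\xi$ with values in $\TT$,
\[ \tau_1 \in \real{A_1}\xi, \;\ldots,\; \tau_m \in \real{A_m}\xi
   \;\;\Longrightarrow\;\; \sigma[\vec\tau/\vec x] \in \real{A}\xi . \]
No finiteness condition is imposed on $\sigma$.

\begin{proposition}\label{valid}\hfill
\begin{enumerate}
\item $\Gamma \models x_j : A_j$. If $\Gamma \models \sigma : A$ and
$\Delta \models \tau_j : A_j$ for all $j$, then
$\Delta \models \sigma[\vec\tau/\vec x] : A$.
\item $\Gamma, x{:}A \models \sigma : B$ if and only if
$\Gamma \models \lambda x.\,\sigma : A \to B$.
\item Let $X \notin \FV(\Gamma)$ and $K = \sk(\forall X.\,A)$. Then
$\Gamma \models \sigma : A$ if and only if
$\Gamma \models \inn_K\sigma : \forall X.\,A$.
\item If $\Gamma \models \sigma : A$, then $\Gamma\theta \models \sigma : A\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is immediate, and (2) follows from
$(\lambda x.\,\sigma)\tau = \sigma[\tau/x]$. For (3), use
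$\out_K\inn_K\sigma = \sigma$ and the fact that the sets $\real{A_j}\xi$ do not
depend on $\xi(X)$. For (4), use (\ref{subst}); the assignment $\xi'$ has values
in $\TT$ because $\TT$ is a universe.
\end{proof}

\section{The Model}\label{model}

\subsection{The Indexed Category}
A base morphism $n \to m$ is an $m$-tuple of System F types in the variables
$X_1,\ldots,X_n$, and composition is substitution.

The objects of $\GG(n)$ are finite lists of such types, read as contexts. A
morphism $\Gamma \to (B_1,\ldots,B_k)$ is a tuple of strategies with
$\Gamma \models \sigma_j : B_j$. If $\Gamma$ has length $m$, this is an innocent
strategy $U^m \to U^k$, and morphisms compose as innocent strategies. We obtain a
category by Proposition~\ref{valid}(1).

Products are given by concatenation, and exponentials by
\[ (A_1,\ldots,A_m) \Rightarrow (B_1,\ldots,B_k) =
   (A_1 \to \cdots \to A_m \to B_j)_{1 \le j \le k}. \]
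Indeed, by (\ref{betaeta}) and Proposition~\ref{valid}(2), abstraction is a
natural bijection between the relevant hom-sets.

Reindexing substitutes in objects and \emph{leaves strategies unchanged}. It is
well defined by Proposition~\ref{valid}(4), and it preserves the cartesian closed
structure exactly.

\subsection{Quantifiers}
We let $\Pi_n$ apply $\forall X_{n+1}$ to each entry of a list. By
Proposition~\ref{valid}(3), the map $\sigma \mapsto \inn_K\sigma$, where
$K = \sk(\forall X_{n+1}.\,A)$, is a bijection
\[ \GG(n+1)(\Gamma, A) \;\cong\; \GG(n)(\Gamma, \forall X_{n+1}.\,A). \]
It is natural in $\Gamma$, being composition with an automorphism of $U$. Applied
entrywise, it makes $\Pi_n$ right adjoint to weakening.

For $\vec C : m \to n$ we have
$(\forall X_{n+1}.\,A)[\vec C] = \forall X_{m+1}.\,A[\vec C, X_{m+1}]$. This type
still has skeleton $K$, so the bijection commutes with reindexing. This is the
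Beck--Chevalley condition.

Thus $\GG$ is a model. Instantiation is given by $\sigma\{T\} = \out_K\sigma$, so
a term $t$ is interpreted by the strategy $\sem{t}$ already defined.

\section{Genericity}

\begin{theorem}\label{gen}
Every type of $\GG$, open or closed, is generic.
\end{theorem}
\begin{proof}
If $\sigma\{T\} = \tau\{T\}$, then $\out_K\sigma = \out_K\tau$. Apply $\inn_K$.
\end{proof}

Genericity puts a lower bound on the theory of any model.

\begin{proposition}\label{lower}
A model with a closed generic type validates $\Fc$.
\end{proposition}
\begin{proof}
Only (C) is in question. Let $T$ be generic, and let $\sigma$ interpret a term of
type $\forall X.\,A$ with $X \notin \FV(A)$. Let $\tau$ be the transpose of the
weakening of $\sigma\{T\}$. Then $\tau\{B\} = \sigma\{T\}$ for every $B$. Taking
$B = T$ gives $\tau = \sigma$, so $\sigma\{B\}$ is independent of $B$.
\end{proof}

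\section{Equational Completeness}

We now show that $\GG$ attains this bound. There are three steps. Strategies
separate marked terms in a suitable normal form; every typed term is equal in
$\Fc$ to one whose erasure has this form; and terms with the same typing and the
same erasure are equal in $\Fc$.

\subsection{Separation}
The \emph{normal} marked terms $N$ are given by
\[ N ::= \lambda x.\,N \mid \inn_K N \mid H, \qquad H ::= x \mid HN \mid \out_K H . \]
Collecting the operators into words, each is uniquely of the form
\[ \lambda_a \vec x.\; y \cdot_b \vec N, \]
with a variable $x_p$ for each port $p$ of $a$, and a normal term $N_q$ for each
port $q$ of $b$. A normal term is \emph{short} if it has no subterm
$\inn_K(\out_K H)$, and no subterm $\lambda x.\,Hx$ with $x \notin \FV(H)$.

\begin{lemma}[Separation Lemma]\label{sep}
If $M$ and $M'$ are short and $\sem{M} = \sem{M'}$, then $M = M'$.
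\end{lemma}
\begin{proof}
By induction on the larger of the two sizes. Write
\[ M = \lambda_a \vec x.\; y \cdot_b \vec N, \qquad
   M' = \lambda_{a'} \vec x'.\; y' \cdot_{b'} \vec N'. \]
If $a$ and $a'$ begin with the same letter, remove the outermost operator from
both terms. It is injective on strategies by (\ref{betaeta}), so the induction
hypothesis applies. We may therefore assume that $a$ and $a'$ have no common
non-empty prefix.

Take fresh variables $z = (z_i)_{i \in I}$, and rename bound variables so that
$x_p = z_p$ for $p \in \ports(a)$ and $x'_p = z_p$ for $p \in \ports(a')$. Then
$\sem{M}(z) = y(\rho)$, where
\[ \rho_q = \sem{N_q} \quad (q \in \ports(b)), \qquad \rho_{bi} = z_{ai} \quad (i \in I). \]
Similarly $\sem{M'}(z) = y'(\rho')$. By (G2), $y = y'$ and $\rho = \rho'$.

The sets $bI$ and $b'I$ are cofinite in $I$, so they have a common element $j$.
Comparing slot $j$ gives $ab^{-1}j = a'b'^{-1}j$, and hence
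$a'^{-1}a = b'^{-1}b$ in the free group. The left side is a reduced word. The
right side becomes reduced on cancelling the longest common prefix $c$ of $b$ and
$b'$. Therefore
\[ b = ca, \qquad b' = ca'. \]
If $a = a' = \varepsilon$, then $b = b'$ and $\sem{N_q} = \sem{N'_q}$ for each
port $q$, so $M = M'$ by induction.

It remains, by symmetry, to refute $a \neq \varepsilon$. In that case $a$ and $b$
have the same last letter. If it is a skeleton $K$, then $M$ has a subterm
$\inn_K(\out_K H)$, which is excluded. So $a = p\fr$ for some $p$, and $M$ has a
subterm
\[ \lambda z_p.\; H\,N_{cp}, \]
where $H$ is built from $y$ and the $N_q$ with $q \neq cp$. We show that this
subterm is excluded too.

Since $a$ is not a prefix of $a'$, the word $p$ is not a port of $a'$. Hence $z_p$
is different from $y'$ and is not free in any $N'_q$. By Lemma~\ref{slots},
$p = a'i$ for some $i \in I$. Then $cp = b'i$, and
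\[ \sem{N_{cp}} = \rho'_{b'i} = z_{a'i} = z_p . \]
By induction, $N_{cp} = z_p$.

Now let $q \neq cp$ be a port of $b$. The strategy $\sem{N_q} = \rho'_q$ is either
$\sem{N'_q}$ or a variable $z_{a'i'}$ with $i' \neq i$. In both cases it is
unchanged when $z_p$ is renamed to a fresh variable $v$. By induction,
$N_q[v/z_p] = N_q$, so $z_p \notin \FV(N_q)$. As also $y = y' \neq z_p$, we have
$z_p \notin \FV(H)$. This contradicts the shortness of $M$.
\end{proof}

\subsection{Shortening}

\begin{lemma}[Shortening Lemma]\label{short}
From $\Gamma \vdash t : A$ one can compute a term $t' \eqc t$ whose erasure is
short.
\end{lemma}
\begin{proof}
We may assume that $t$ is $\beta$-normal. Typing prevents a $\lambda$-abstraction
from being applied to a type, or a $\Lambda$-abstraction to a term, so $|t|$ is
normal. Suppose it is not short.

A subterm $\lambda x.\,Hx$ with $x \notin \FV(H)$ comes from a subterm
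$\lambda x{:}B.\,hx$ of $t$ with $h$ neutral. We replace this by $h$.

A subterm $\inn_K(\out_K H)$ comes from a subterm
$\Lambda Y.\,h\{B\} : K\ty{\vec C}$, where $h : K\ty{\vec D}$ is neutral and $Y$ is
free in neither $\vec C$ nor the context of this subterm. Computing the type of
$h\{B\}$ in two ways gives
\[ K\ty{\vec C;Y} = K\ty{\vec D;B}. \]
Two substitutions which agree on a type agree on its free variables. Hence
$\vec C = \vec D$, and $B = Y$ unless the outer quantifier of $K$ is vacuous. In
the vacuous case $h\{B\} \eqc h\{Y\}$ by (C). So we may assume $B = Y$.

Now $Y$ is free in neither the context nor the type of $h$. By
Lemma~\ref{hidden}, $h \eqc h'$, where $h' = h[\bot/Y]$. Therefore
\[ \Lambda Y.\,h\{Y\} \;\eqc\; \Lambda Y.\,h'\{Y\} \;\eqc\; h'. \]
We replace the subterm by $h'$, whose erasure is $H$.

In each case a subterm is replaced by a neutral $\beta$-normal term of the same
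type. The whole term remains $\beta$-normal and its erasure shrinks, so the
process terminates.
\end{proof}

\subsection{Generalization}
Since types form a free algebra, any two have a least common generalization in
the sense of Plotkin and Reynolds \cite{Plo70,Rey70}. Set aside infinitely many
type variables as \emph{auxiliary}, leaving infinitely many others. Call a type,
term or context \emph{ordinary} if no auxiliary variable is free in it. Choose
distinct auxiliary variables $Z_{A,B}$, one for each pair of ordinary types, and
define
\[ \begin{array}{rcll}
X \wedge X & = & X \\
(A \to A') \wedge (B \to B') & = & (A \wedge B) \to (A' \wedge B') \\
K\ty{\vec C} \wedge K\ty{\vec D} & = & K\ty{\vec C \wedge \vec D} \\
A \wedge B & = & Z_{A,B} & \mbox{in all other cases.}
\end{array} \]
The operation extends entrywise to lists and to contexts with the same variables.

Let $\pi_1$ and $\pi_2$ be the substitutions which send $Z_{A,B}$ to $A$ and to
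$B$ respectively, and fix the other variables. Induction in the free algebra gives
\[ A \wedge A = A, \qquad (A \wedge B)\pi_1 = A, \qquad (A \wedge B)\pi_2 = B. \]
It also gives
$D[\vec A/\vec W] \wedge D[\vec B/\vec W] = D[(\vec A \wedge \vec B)/\vec W]$
whenever $\vec W$ includes all free variables of $D$. In particular,
\begin{equation}\label{inst}
K\ty{\vec C;A} \wedge K\ty{\vec D;B} = K\ty{\vec C \wedge \vec D;\, A \wedge B}.
\end{equation}

\begin{lemma}[Generalization Lemma]\label{general}
Let $\Gamma \vdash t : A$ and $\Delta \vdash u : B$ be ordinary, where $\Gamma$ and
$\Delta$ declare the same variables. If $|t| = |u|$, there is a term
\[ \Gamma \wedge \Delta \vdash w : A \wedge B \qquad \mbox{with} \qquad
   w\pi_1 \eqc t, \quad w\pi_2 \eqc u. \]
\end{lemma}
\begin{proof}
By induction on the common erasure. The terms $t$ and $u$ have the same outermost
constructor. We write $w'$, $w''$ for the terms which the induction hypothesis
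gives for their immediate subterms.

For a variable $x$, take $w = x$. If $t = \lambda x{:}A_1.\,t'$ and
$u = \lambda x{:}B_1.\,u'$, take $w = \lambda x{:}(A_1 \wedge B_1).\,w'$. For
applications, take $w = w'w''$, which is well typed because $\wedge$ commutes
with $\to$.

Suppose $t = t'\{A_1\}$ and $u = u'\{B_1\}$. Since the erasures agree,
$t' : K\ty{\vec C}$ and $u' : K\ty{\vec D}$ for the same $K$. So
$w' : K\ty{\vec C \wedge \vec D}$, and $w = w'\{A_1 \wedge B_1\}$ has type
$A \wedge B$ by (\ref{inst}). In all the cases so far, the two equations follow by
congruence.

Finally, suppose $t = \Lambda Y.\,t' : K\ty{\vec C}$ and
$u = \Lambda Y.\,u' : K\ty{\vec D}$. Choose $Y$ ordinary and not free in $\Gamma$,
$\Delta$, $\vec C$ or $\vec D$. By (\ref{inst}),
\[ \Gamma \wedge \Delta \vdash w' : K\ty{\vec C \wedge \vec D;\, Y}. \]
Let $E$ be the set of variables free in $\Gamma \wedge \Delta$ or
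$\vec C \wedge \vec D$. By Lemma~\ref{hidden}, we may replace every free type
variable of $w'$ outside $E \cup \{Y\}$ by $\bot$. The equations
$w'\pi_1 \eqc t'$ and $w'\pi_2 \eqc u'$ continue to hold, as substitution
preserves $\eqc$.

For $Z \in E$, the free variables of $Z\pi_1$ are free in $\Gamma$ or $\vec C$, and
those of $Z\pi_2$ are free in $\Delta$ or $\vec D$. So $Y$ is free in neither
$Z\pi_1$ nor $Z\pi_2$. In particular $Y \notin E$, and $w = \Lambda Y.\,w'$ is a
term of type $K\ty{\vec C \wedge \vec D}$. Moreover, both substitutions pass under
the binder without capture. Hence $w\pi_1 = \Lambda Y.\,w'\pi_1 \eqc t$, and
likewise $w\pi_2 \eqc u$.
\end{proof}

\subsection{The Theory of the Model}

\begin{theorem}\label{eqcomp}
For $\Gamma \vdash t,u : A$, we have $\sem{t} = \sem{u}$ if and only if $t \eqc u$.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{sound}. Suppose $\sem{t} = \sem{u}$. By the
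Shortening Lemma and soundness, we may assume that $|t|$ and $|u|$ are short. By
the Separation Lemma, $|t| = |u|$.

Choose the auxiliary variables so that $\Gamma$, $A$, $t$ and $u$ are ordinary.
Since $\Gamma \wedge \Gamma = \Gamma$ and $A \wedge A = A$, the Generalization
Lemma gives a term $\Gamma \vdash w : A$. No auxiliary variable is free in $\Gamma$
or $A$. Applying Lemma~\ref{hidden} to each auxiliary variable of $w$ in turn, we
obtain
\[ t \;\eqc\; w\pi_1 \;\eqc\; w \;\eqc\; w\pi_2 \;\eqc\; u. \]
\end{proof}

\begin{corollary}\hfill
\begin{enumerate}
\item Equality in $\Fc$ is decidable.
\item The Genericity Rule is admissible in $\Fc$ \emph{\cite{LMS93}}.
\item An equation holds in $\GG$ if and only if it holds in every model with a
closed generic type.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), shorten both terms and compare their erasures. This is correct by
Lemma~\ref{sep} and Theorem~\ref{eqcomp}. Parts (2) and (3) follow from
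Theorems~\ref{gen} and~\ref{eqcomp}, together with Proposition~\ref{lower}.
\end{proof}

\paragraph{Examples}
Let $x : \bot$. The terms $x\{T \to Y\}(x\{T\})$ have the same erasure for all $T$,
and so are equal in $\Fc$. On the other hand, $x\{\bot\}$ and $x$ are distinct in
$\Fc$. So are
\[ x\{\forall X.\,X\}\{Y\} \qquad \mbox{and} \qquad x\{\forall X.\,Y\}\{Y\}, \]
whose outer markers differ. Thus $\Fc$ is not captured by erasing types
altogether, nor by recording only where type abstractions and applications occur.

\section{Full Completeness}

\subsection{Winning Strategies}
Alongside definability, we give a description of the valid strategies in terms of
play. An \emph{unfolding} of a type is a triple $(a,\vec A,X)$, consisting of a
positive word, a type for each of its ports, and a type variable. Unfoldings are
generated as follows.
\begin{itemize}
\item $X$ has the unfolding $(\varepsilon,(),X)$.
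\item If $B$ has the unfolding $(a,\vec A,X)$, then $A_0 \to B$ has
$(\fr a,(A_0,\vec A),X)$.
\item If $K\ty{\vec C;B}$ has the unfolding $(a,\vec A,X)$ for some $B$, then
$K\ty{\vec C}$ has $(Ka,\vec A,X)$.
\end{itemize}
An unfolding is \emph{fresh} if each $B$ chosen in the last clause is a new type
variable.

The \emph{winning} strategies are generated by one rule. Let $(a,\vec A,X)$ be a
fresh unfolding of $A$. Let $y{:}D$ be a declaration in $\Gamma,\vec x{:}\vec A$,
and let $(b,\vec D,X)$ be any unfolding of $D$ with the same final variable. If
each $\tau_j$ wins $\Gamma,\vec x{:}\vec A \vdash D_j$, then
\[ \lambda_a \vec x.\; y \cdot_b \vec\tau \quad \mbox{wins} \quad \Gamma \vdash A. \]
In this strategy, Player answers the opening move by calling the hypothesis $y$.
If Opponent continues at the $j$th port of $b$, Player follows $\tau_j$. Any other
move of Opponent has the form $bi$ and belongs to the unknown type $X$. Player then
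replies with $ai$ and plays copy-cat. The instances chosen in unfolding $D$ justify
Player's moves, but they are never played.

\subsection{Definability}

\begin{theorem}\label{full}
For a strategy $\sigma$ over the variables of $\Gamma$, the following are
equivalent.
\begin{enumerate}
\item $\Gamma \models \sigma : A$.
\item $\sigma = \sem{t}$ for some term $\Gamma \vdash t : A$.
\item $\sigma$ wins $\Gamma \vdash A$.
\end{enumerate}
In \emph{(2)}, the free type variables of $t$ can be taken among those of $\Gamma$
and $A$.
\end{theorem}
\begin{proof}
The final claim holds because other type variables can be replaced by $\bot$
without changing $|t|$. That (2) implies (1) was shown in Section~\ref{model}.

\emph{(3) implies (2).} Argue by induction on the winning rule, and let
$\tau_j = \sem{t_j}$. Apply $y$ to the terms $t_j$ and the chosen instances, in the
order given by the unfolding of $D$. This gives a term of type $X$. Abstract it
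over $\vec x$ and the new type variables, in the order given by the unfolding of
$A$. Freshness ensures the eigenvariable conditions. The result has type $A$ and
denotes $\lambda_a \vec x.\; y \cdot_b \vec\tau$.

\emph{(2) implies (3).} Reduce $t$ to $\beta$-normal form, and then $\eta$-expand
until every maximal neutral subterm has a variable as its type. The expansion
terminates, since it instantiates quantifiers only by variables, so that the
arguments it introduces have smaller types. The resulting long normal form has
the shape built in the previous paragraph, with the $t_j$ again long normal.
Induction on this term shows that its denotation is winning, and by soundness
that denotation is $\sigma$.

\emph{(1) implies (2).} We construct a suitable universe. Extend $\Gamma$ to an
assignment $\Omega$ of types to all variables, such that every type is assigned to
infinitely many. Write $\Omega_V$ for its restriction to a finite set $V$, and put
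\[ W(A) = \{ \sem{t} \mid \Omega_V \vdash t : A \mbox{ for some } V \}. \]
We first observe:
\begin{quote}
($*$) If $\tau \in W(A)$ is a strategy over $V$, then $\tau = \sem{t}$ for some
$\Omega_V \vdash t : A$.
\end{quote}
Indeed, by the Shortening Lemma, $\tau$ has a defining term $t$ with short erasure.
If some $x \notin V$ were free in $t$, renaming it to a fresh variable would turn
$|t|$ into a different short term with the same denotation. This is impossible by
the Separation Lemma.

Next, with $K = \sk(\forall X.\,A)$, we claim that
\[ \begin{array}{rcl}
W(A \to B) & = & \{ \tau \mid \tau\tau' \in W(B) \mbox{ for all } \tau' \in W(A) \}, \\
W(\forall X.\,A) & = & \{ \tau \mid \out_K\tau \in W(A[B/X]) \mbox{ for all } B \}.
\end{array} \]
The inclusions from left to right follow from the typing rules. Conversely, let
$\tau$ be a strategy over $V$ in one of the right-hand sets. In the first case,
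choose $x \notin V$ with $\Omega(x) = A$. By ($*$), $\tau x = \sem{t}$ for some
$\Omega_V, x{:}A \vdash t : B$, so $\tau = \sem{\lambda x{:}A.\,t}$. In the second
case, rename $X$ so that it is not free in $\Omega_V$, and take $B = X$. By ($*$),
$\out_K\tau = \sem{t}$ for some $\Omega_V \vdash t : A$, so
$\tau = \sem{\Lambda X.\,t}$.

Let $\TT$ be the family of all sets $W(B)$. Every assignment with values in $\TT$
has the form $\xi_\theta(X) = W(X\theta)$. The claim and Lemma~\ref{skel}(1) give,
by induction on $A$,
\[ \real{A}\xi_\theta = W(A\theta) \qquad \mbox{for all } \theta. \]
Hence $\TT$ is a universe.

Now let $\Gamma \models \sigma : A$. Apply the definition of validity to $\TT$,
taking $\theta$ to be the identity and $\tau_j = x_j \in W(A_j)$. We find that
$\sigma \in W(A)$, and ($*$) supplies the required term.
\end{proof}

Theorems~\ref{gen}, \ref{full} and~\ref{eqcomp} together prove Theorem~\ref{main}.

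\section{Limits of the Result}

We first justify keeping the terminal object out of the range of the quantifiers.

\begin{proposition}\label{terminal}
Suppose that the terminal object $\mathbf{1}$ of a model is a type.
\begin{enumerate}
\item If $\mathbf{1}$ is generic, the model is trivial.
\item The theory of the model is different from $\Fc$.
\end{enumerate}
\end{proposition}
\begin{proof}
The object $\mathbf{1} \Rightarrow \mathbf{1} \Rightarrow \mathbf{1}$ is terminal,
so the Booleans agree at $\mathbf{1}$. This gives (1).

For (2), suppose that the theory contains $\Fc$. In the context
$f : \forall Z.\,(Z \to Z \to Z) \to Y$, consider
\[ e_j = f\{Z\}(\lambda x_1{:}Z.\,\lambda x_2{:}Z.\,x_j) : Y \qquad (j = 1,2). \]
By Lemma~\ref{hidden}, the model validates $e_j = e_j[\bot/Z]$. Reindex these two
equations along $Z \mapsto \mathbf{1}$. The left sides become equal, and the right
sides do not depend on $Z$. So the model validates $e_1[\bot/Z] = e_2[\bot/Z]$.
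These terms have distinct short erasures. By Lemma~\ref{sep} and
Proposition~\ref{sound}, they are not equal in $\Fc$.
\end{proof}

In particular, no hyperdoctrine in Seely's original sense has theory $\Fc$. We do
not know whether such a hyperdoctrine can be non-trivial and fully complete while
making all System F types generic.

Next we consider well-pointedness. The first part of the following result adapts
an argument of Longo reported in \cite{AJ05}.

\begin{proposition}\hfill
\begin{enumerate}
\item A well-pointed, fully complete model in which $\bot$ is generic is trivial.
\item There is a well-pointed model in which every type is generic and whose
theory is $\Fc$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) There is no closed term of type $\bot$, so $\bot$ has no global element. The
two projections $\bot \times \bot \to \bot$ are therefore equal. Hence the Booleans
agree at $\bot$, and by genericity they are equal.

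(2) Let $\mathcal{N} \subseteq \DD$ consist of the strategies $y \cdot_b \vec\tau$
with $y$ a variable. Let $\TT$ consist of all subsets of $\DD$ containing
$\mathcal{N}$. The set $\mathcal{N}$ is closed under each $\out_K$ and under
application to any element of $\DD$. By induction on $A$, it is contained in
$\real{A}\xi$ whenever $\xi$ has values in $\TT$. So $\TT$ is a universe.

Repeat the construction of $\GG$ with two changes. Validity refers to this
universe alone, and a strategy may involve finitely many variables besides those
of the context, which are held fixed under composition. The proofs of
Proposition~\ref{valid}, Section~\ref{model} and Theorem~\ref{gen} are unchanged.
Terms denote the same strategies as before, so the theory is $\Fc$.

Every variable is now a global element of every type. Substituting distinct fresh
variables for those of the context is injective on strategies, so the model is
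well-pointed.
\end{proof}

\section{Related Work}

The closest results are those of Abramsky and Jagadeesan \cite{AJ05} and Laird
\cite{Lai13}. From the former we take the view that a generic program plays
copy-cat on its instance, and the idea of quantifying relative to a universe. The
latter already achieves genericity at all System F types. What Theorem~\ref{main}
adds is full completeness for pure System F at all types in the same model, and the
exact determination of its theory. To our knowledge, the characterization of $\Fc$
by marked erasure and its decidability are also new. The original proof of the
Genericity Theorem \cite{LMS93} is syntactic, and also works with generalizers of
types and terms.

In Hughes's hypergames \cite{Hug97}, instances are played as part of the moves. Our
winning rule follows the same analysis of long normal forms, but the instances are
not part of the strategy. De Lataillade \cite{Lat07} similarly justifies untyped
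strategies by typed realizations. His model is one of Curry-style System F, and
therefore identifies terms such as $x\{\bot\}$ and $x$ which $\Fc$ distinguishes.

The tree $U$ is the universal arena of Ker, Nickau and Ong \cite{KNO02}, and reading
its elements as functions on stacks is familiar from continuation semantics
\cite{SR98}. Our addition is the indexing of its branches by a free group, on which
the Separation Lemma depends. Translations of System F which wrap and unwrap
quantified types by first-order constructors are due to Odersky and L\"aufer
\cite{OL96} and Jones \cite{Jon97}, whose concern was type inference.

Our universes are a marked form of Mitchell's inference models \cite{Mit88}. The
universe used in Theorem~\ref{full} follows the completeness arguments of Hindley
\cite{Hin83} and Mitchell, with the Separation Lemma allowing strategies to take the
place of terms. For a fixed realizability semantics, completeness is known for
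restricted classes of types: see Abramsky and Lenisa \cite{AL00} for ML types, and
Pistone \cite{Pis19} for positive types.

\end{document}
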